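\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\uno}{\mathrm{Id}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dive}{div}

\title{\bf A short proof of the analyticity of the\\
Dirichlet-Neumann operator and of Stokes waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
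\maketitle

\noindent
{\bf Abstract:} We give a short and elementary proof of the theorem of Berti, Maspero
and Ventura that the deep water Dirichlet-Neumann operator depends analytically on the
surface, with tame estimates, in spaces of periodic analytic functions in any dimension
$d$. The proof consists of one Neumann series, dominated frequency by frequency by a
series of convolutions. It covers every real Sobolev index $s>1+d/2$, under a smallness
condition independent of $s$. The analyticity of Stokes waves follows.
\\[1mm]
{\it MSC 2020:} 76B15, 35B32, 35J05.

\tableofcontents

\section{Introduction and main results}

The Dirichlet-Neumann operator sends the boundary values of a harmonic function to its
normal derivative. It allows the water waves problem to be written on the free surface
alone, and perturbation theory for that problem requires knowing how the operator varies
with the surface.

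That the dependence is analytic, in spaces of finite smoothness, goes back to
Coifman-Meyer \cite{CM}, Craig-Schanz-Sulem \cite{CSS} and Craig-Nicholls \cite{CN}; see
also Nicholls-Reitich \cite{NR} and Lannes \cite{Lannes}. Berti-Maspero-Ventura \cite{BMV}
proved it in infinite depth, with a tame estimate, when the surface and the Dirichlet datum
lie in the {\it same} space of periodic analytic functions. They deduced that small Stokes
waves form an analytic curve in such a space.

\smallskip
The purpose of this paper is to simplify their proof. We flatten the domain by a vertical
shift and solve for the velocity field, whose equation is {\it affine} in the surface. We
measure each Fourier coefficient of this field by its {\it supremum} in the vertical
variable. The elliptic theory then reduces to the identity
$\int_0^\infty \lambda e^{-\lambda t}\,\de t=1$, and the nonlinear estimates to Young's
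inequality for convolutions.

\smallskip
We write $(x,y)\in\bT^d\times\bR$, where $\bT^d=(\bR/2\pi\bZ)^d$. The symbol $\nabla$
refers to $x$ only, while $\nabla_{x,y}$, $\dive_{x,y}$, $\Delta_{x,y}$ refer to all the
variables. On $\bC^d$ the dot product is bilinear and $|\cdot|$ is the Hermitian norm. For
$k\in\bZ^d$ we set $|k|_1:=\sum_j|k_j|$ and $\langle k\rangle:=\max(1,|k|)$, and $|D|$ is
the Fourier multiplier with symbol $|k|$.

\subsection{Dirichlet-Neumann operator}

Given a real function $\eta\in C^1(\bT^d)$, let
$\cD_\eta:=\{(x,y)\in\bT^d\times\bR : y<\eta(x)\}$ and consider the problem
\begin{equation}\label{Phi}
\Delta_{x,y}\Phi=0 \ \text{ in } \cD_\eta\,,\qquad
\Phi(x,\eta(x))=\psi(x)\,,\qquad
\pa_y\Phi\to0 \ \text{ as } y\to-\infty\,,
\end{equation}
the limit being uniform in $x$. It has at most one solution
$\Phi\in C^1(\overline{\cD_\eta})$, see Appendix \ref{app:DN}; in our setting existence is
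part of what we prove. The Dirichlet-Neumann operator is
\begin{equation}\label{DN}
[G(\eta)\psi](x):=(\pa_y\Phi)(x,\eta(x))-\nabla\eta(x)\cdot(\nabla\Phi)(x,\eta(x))\,.
\end{equation}
For $\sigma\ge0$ and a scalar or vector function $u=\sum_k u_ke^{\im k\cdot x}$ we use the
weighted Sobolev and Wiener norms
$$
\|u\|_{H^{\sigma,s}}^2:=\sum_{k\in\bZ^d}e^{2\sigma|k|_1}\langle k\rangle^{2s}|u_k|^2\,,
\qquad
\|u\|_{A^\sigma}:=\sum_{k\in\bZ^d}e^{\sigma|k|_1}|u_k|\,.
$$
The first defines the space $H^{\sigma,s}$, whose open ball of radius $r$ about $0$ is
denoted by $B^{\sigma,s}(r)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\|u\|_{A^\sigma}\le c_t\|u\|_{H^{\sigma,t}}\quad\text{for } t>d/2\,,\qquad
c_t:=\Big(\sum_{k\in\bZ^d}\langle k\rangle^{-2t}\Big)^{1/2}.
\end{equation}

\begin{teo}\label{thm:DN}
{\bf (Dirichlet-Neumann operator)}
Let $d\ge1$, $\sigma\ge0$, and let $s>1+\frac d2$ be real. On the open set
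$$
\cO:=\big\{\eta\in H^{\sigma,s} \,:\, \|\nabla\eta\|_{A^\sigma}<\tfrac1{12}\big\}
$$
the map $\eta\mapsto G(\eta)\in\cL(H^{\sigma,s},H^{\sigma,s-1})$ is analytic, and
\begin{equation}\label{tameG}
\|G(\eta)\psi\|_{H^{\sigma,s-1}}\le
C(s)\big(\|\psi\|_{H^{\sigma,s}}+\|\eta\|_{H^{\sigma,s}}\|\nabla\psi\|_{A^\sigma}\big)\,.
\end{equation}
\end{teo}

Here $\eta$ may be complex valued: we construct an analytic map on all of $\cO$ which is
given by \eqref{DN} when $\eta$ is real. The proof is in Section \ref{sec:DN}. Some
comments are in order.
\\[1mm]
1. {\it The statement of \cite{BMV}.} Let $s-\frac32\ge s_0>\frac{d+1}2$ and
$c:=c_{1+d/2}$. By \eqref{CS},
$\|\nabla u\|_{A^\sigma}\le c\,\|u\|_{H^{\sigma,s_0+3/2}}$. Hence, with
$\e_0:=1/(12c)$, the map $G$ is analytic on
$H^{\sigma,s}\cap B^{\sigma,s_0+\frac32}(\e_0)\subset\cO$, and there
$$
\|G(\eta)\psi\|_{H^{\sigma,s-1}}\le
c\,C(s)\big(\|\psi\|_{H^{\sigma,s}}
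+\|\eta\|_{H^{\sigma,s}}\|\psi\|_{H^{\sigma,s_0+\frac32}}\big)\,.
$$
This is \cite[Theorem 1.2]{BMV}, without the restriction $s+\frac12,\,s_0\in\bN$ and with
$\e_0$ depending only on $d$.
\\[1mm]
2. {\it What is simpler.} In \cite{BMV} the potential is estimated in spaces based on $L^2$
in $y$. The trace then costs half a derivative, which $\nabla\eta$ does not have. That proof
therefore uses a regularizing diffeomorphism, which produces coefficients rational in the
derivatives of $\eta$. It also needs an extension operator, a product law on the half
cylinder, an exponential weight in $y$, and elliptic estimates for all the $y$-derivatives.
None of these is needed here, because with our norm the velocity field has the same
regularity as its trace and as $\nabla\eta$. Besides elementary analysis we use only Weyl's
lemma and the maximum principle.
\\[1mm]
3. {\it Origin of the tools.} Perturbation series after flattening appear in \cite{NR}, and
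fixed point equations for the flattened potential in Alazard-Delort \cite{AD}, Wang
\cite{Wang} and Deng-Ionescu-Pausader-Pusateri \cite{DIPP}. The closest argument known to
us is that of Nguyen \cite[Section 3]{Ng}, which contains the formulas \eqref{formulas} in
operator form. It yields tame and Lipschitz estimates in Besov spaces, using the
regularizing diffeomorphism together with Littlewood-Paley product and composition
estimates. Taking the norm in the evolution variable before summing over frequencies is the
idea of Chemin-Lerner \cite{CL}. Elliptic estimates in exponentially weighted Wiener
spaces are due to Gancedo, Granero-Belinch\'on and Scrobogna \cite{GGS,GS}. Treating an
elliptic equation with $y$-independent coefficients as a first order system is also well
known, see Auscher-Axelsson-McIntosh \cite{AAM}. Our contribution is to combine an unknown
and a norm for which the whole theorem follows from the single pointwise inequality
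\eqref{key}.
\\[1mm]
4. {\it Related results.} For analytic spaces in finite depth see Alazard-Burq-Zuily
\cite{ABZ} and Hsiao-Li-Zhang-Zhu \cite[Appendix A]{HLZZ}. For nearly spherical domains in
Sobolev class, Baldi-Julin-La Manna \cite{BJL} obtain real indices and a radius of
analyticity independent of $s$, by means of a regularizing diffeomorphism and
non-isotropic Sobolev spaces.

\subsection{Stokes waves}

Let $d=1$ and let $g>0$ be the gravity. A Stokes wave is a periodic gravity wave which
travels at a constant speed $c$ without changing shape. In deep water its profile
$(\eta,\psi)$ solves
\begin{equation}\label{stokes}
c\eta_x+G(\eta)\psi=0\,,\qquad
c\psi_x-g\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}=0\,.
\end{equation}
Let $H^{\sigma,s}_{\mathtt{ev}_0}$ be the space of real even functions in $H^{\sigma,s}$
with zero average, and $H^{\sigma,s}_{\mathtt{odd}}$ that of real odd functions. We recover
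\cite[Theorem 1.3]{BMV}, stated there for $s>5/2$.

\begin{teo}\label{thm:Stokes}
{\bf (Stokes waves)}
Let $\sigma\ge0$, $s>3/2$ and $k\in\{1,2,\dots\}$. There are $\e_*>0$ and an analytic curve
$$
(-\e_*,\e_*)\ni\e\mapsto(\eta_\e,\psi_\e,c_\e)\in
H^{\sigma,s}_{\mathtt{ev}_0}\times H^{\sigma,s}_{\mathtt{odd}}\times\bR
$$
of solutions of \eqref{stokes} such that
$$
(\eta_\e,\psi_\e)=\e\big(\sqrt k\cos(kx),\sqrt g\sin(kx)\big)+O(\e^2)\,,\qquad
c_\e=\sqrt{g/k}+O(\e)\,.
$$
In this space, every solution close to $(0,0,\sqrt{g/k})$ with $(\eta,\psi)\ne0$ lies on the
curve.
\end{teo}

The existence of small Stokes waves is a classical result of Nekrasov and Levi-Civita; see
\cite{BT,BMV} for its history. The deduction of Theorem \ref{thm:Stokes} in Section
\ref{sec:Sto} follows \cite{BMV}, except that the zero average condition is checked with
Cauchy's theorem.

\section{Analyticity of the Dirichlet-Neumann operator}\label{sec:DN}

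Throughout this section $\sigma\ge0$ and $s>1+\frac d2$ are fixed, and
$\eta,\psi\in H^{\sigma,s}\subset C^1(\bT^d)$.

\paragraph{Vertical shift.}
Let $\eta$ be real, let $\varphi\in C^1(\bT^d\times(-\infty,0])$, and put
$\Phi(x,y):=\varphi(x,y-\eta(x))$. By the chain rule, the velocity field
\begin{equation}\label{defU}
U(x,y)=(V,B)(x,y):=(\nabla\Phi,\pa_y\Phi)(x,y+\eta(x))
\end{equation}
is given by $B=\pa_y\varphi$ and $V=\nabla\varphi-B\nabla\eta$. In other words, it is
characterized by
\begin{equation}\label{sys1}
U=\nabla_{x,y}\varphi-(B\nabla\eta,\,0)\,.
\end{equation}
We claim that $\Phi$ is harmonic if, in the sense of distributions on $\{y<0\}$,
\begin{equation}\label{sys2}
\Delta_{x,y}\varphi=\dive_{x,y}(B\nabla\eta,\ \nabla\eta\cdot V)\,.
\end{equation}
Indeed \eqref{sys1} and \eqref{sys2} say that the continuous field
$(V,B-\nabla\eta\cdot V)$ is divergence free, so it annihilates the gradients of $C^1_c$
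functions. Given $\chi\in C_c^\infty(\cD_\eta)$, set
$\tilde\chi(x,y):=\chi(x,y+\eta(x))$. The shift has Jacobian one, hence
$$
\int_{\cD_\eta}\nabla_{x,y}\Phi\cdot\nabla_{x,y}\chi
=\int_{y<0}V\cdot\nabla\tilde\chi+(B-\nabla\eta\cdot V)\,\pa_y\tilde\chi=0\,,
$$
and Weyl's lemma (a weakly harmonic function is harmonic) proves the claim. In terms of
$U$, formula \eqref{DN} reads
\begin{equation}\label{Gamma}
G(\eta)\psi=\Gamma(\eta)U:=(B-\nabla\eta\cdot V)|_{y=0}\,.
\end{equation}

\paragraph{Function spaces.}
We abbreviate $\|\cdot\|_H:=\|\cdot\|_{H^{\sigma,s-1}}$ and
$\|\cdot\|_A:=\|\cdot\|_{A^\sigma}$, and we apply these norms also to sequences indexed by
$\bZ^d$, regarded as Fourier coefficients. Thus $\|\cdot\|_A\le c_{s-1}\|\cdot\|_H$.
Inequalities between sequences are meant termwise, $*$ is their convolution, and $a^{*n}*m$
is the result of convolving $m$ with $a$ exactly $n\ge0$ times. The data enter only through
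the sequences
$$
a_k:=|k|\,|\eta_k|\,,\qquad b_k:=|k|\,|\psi_k|\,,
$$
which have the same norms as $\nabla\eta$ and $\nabla\psi$.

Let $C_0$ be the space of continuous functions on $(-\infty,0]$, scalar or vector valued,
which vanish at $-\infty$. To a function $f=\sum_kf_k(y)e^{\im k\cdot x}$ with all
$f_k\in C_0$ we associate the sequence
$$
[f]_k:=\sup_{y\le0}|f_k(y)|\,.
$$
For a field $U=(V,B)$ with values in $\bC^d\times\bC$ we set $[U]:=[V]+[B]$, and we define
$$
\cX:=\big\{U \,:\, U_k\in C_0 \text{ for all } k\,,\ \
\|U\|_\cX:=\|[U]\|_H<\infty\big\}\,.
$$
This is a Banach space, being a weighted $\ell^2$ sum of copies of $C_0$. If $U\in\cX$ then
$\sum_k[U]_k<\infty$, so $U$ is continuous and tends to $0$ as $y\to-\infty$, uniformly in
$x$. Likewise the Fourier coefficients of $B\nabla\eta$ and $\nabla\eta\cdot V$ are
absolutely convergent series in $C_0$, and
\begin{equation}\label{prod}
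[B\nabla\eta]\le a*[B]\,,\qquad[\nabla\eta\cdot V]\le a*[V]\,.
\end{equation}
Convolutions are estimated by the following form of Young's inequality, proved in Appendix
\ref{app:tame}.

\begin{lem}[{\bf Tame}]\label{lem:tame}
For nonnegative sequences $a,m$ with finite $H$-norm and $n\ge1$,
\begin{equation}\label{young}
\|a^{*n}*m\|_H\le(n+1)^{s-1}
\big(\|a\|_A^n\|m\|_H+n\|a\|_A^{n-1}\|a\|_H\|m\|_A\big)\,.
\end{equation}
In particular $\|a*m\|_H\le2^sc_{s-1}\|a\|_H\|m\|_H$ and, if $\|a\|_A\le\frac1{12}$,
\begin{equation}\label{geom}
6^n\|a^{*n}*m\|_H\le12\,(n+1)^s\,2^{-n}\big(\|m\|_H+\|a\|_H\|m\|_A\big)\,,
\qquad\forall n\ge0\,.
\end{equation}
\end{lem}

Theorem \ref{thm:DN} rests on the following description of the velocity field.

\begin{prop}\label{prop:U}
There is an analytic map $\Psi:\cO\to\cL(H^{\sigma,s},\cX)$ such that $U=\Psi(\eta)\psi$
satisfies
\begin{equation}\label{major}
[U]\le2\sum_{n\ge0}6^n\,a^{*n}*b\,.
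\end{equation}
If $\eta$ is real, then \eqref{Phi} has a solution $\Phi\in C^1(\overline{\cD_\eta})$, and
$U$ is its velocity field \eqref{defU}.
\end{prop}

We show first how the theorem follows.

\begin{proof}[\bf Proof of Theorem \ref{thm:DN}]
By \eqref{prod} and Lemma \ref{lem:tame}, the map $\eta\mapsto\Gamma(\eta)$ in
\eqref{Gamma} is affine and continuous from $H^{\sigma,s}$ to $\cL(\cX,H^{\sigma,s-1})$.
Hence $G(\eta)=\Gamma(\eta)\Psi(\eta)$ is analytic on $\cO$. By \eqref{prod} and
\eqref{major},
$$
|(G(\eta)\psi)_k|\le\big([U]+a*[U]\big)_k\le3\sum_{n\ge0}6^n(a^{*n}*b)_k\,.
$$
Summing \eqref{geom} with $m=b$ gives \eqref{tameG}, with
$C(s)=36\sum_{n\ge0}(n+1)^s2^{-n}$.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:U}: the Neumann series.}
We need one fact about the flat half cylinder. It is read off from an explicit formula in
Appendix \ref{app:ell}.

\begin{lem}[{\bf Elliptic estimate}]\label{lem:ell}
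For $\psi\in H^{\sigma,s}$ and $F=(f,h)\in\cX$ there is a function
$\varphi\in C^1(\bT^d\times(-\infty,0])$, depending linearly on $(\psi,F)$, such that
$\Delta_{x,y}\varphi=\dive_{x,y}F$ in the sense of distributions,
$\varphi(\cdot,0)=\psi$, $\nabla_{x,y}\varphi\in\cX$ and
\begin{equation}\label{ell}
[\nabla_{x,y}\varphi]\le2b+3[f]+6[h]\,.
\end{equation}
\end{lem}

By linearity we may write $\nabla_{x,y}\varphi=E\psi+SF$, and \eqref{ell} shows that
$E\in\cL(H^{\sigma,s},\cX)$ and $S\in\cL(\cX)$. In view of \eqref{sys1} and \eqref{sys2}, we
look for $U=(V,B)\in\cX$ such that
\begin{equation}\label{fix}
U=E\psi+K(\eta)U\,,\qquad
K(\eta)U:=S(B\nabla\eta,\ \nabla\eta\cdot V)-(B\nabla\eta,\,0)\,.
\end{equation}
From \eqref{ell} and \eqref{prod} we get
\begin{equation}\label{key}
[K(\eta)U]\le4\,a*[B]+6\,a*[V]\le6\,a*[U]\,,\qquad\forall U\in\cX\,.
\end{equation}
By Lemma \ref{lem:tame}, $\eta\mapsto K(\eta)$ is therefore a bounded {\it linear} map from
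$H^{\sigma,s}$ to $\cL(\cX)$.

Let $\eta\in\cO$. Iterating \eqref{key} gives $[K(\eta)^nU]\le6^na^{*n}*[U]$, so that, by
\eqref{geom},
$$
\|K(\eta)^n\|_{\cL(\cX)}\le12\,(n+1)^s\,2^{-n}\big(1+c_{s-1}\|a\|_H\big)\,.
$$
Thus $R(\eta):=\sum_{n\ge0}K(\eta)^n$ converges in $\cL(\cX)$ and is the inverse of
$\uno-K(\eta)$. Since $K$ is linear,
$R(\eta+\zeta)=\sum_{n\ge0}\big(R(\eta)K(\zeta)\big)^nR(\eta)$ for $\zeta$ small in
$H^{\sigma,s}$. This is a convergent power series in $\zeta$, so $R$ is analytic on $\cO$,
and so is
$$
\Psi(\eta):=R(\eta)E\,.
$$
The field $U=\Psi(\eta)\psi$ solves \eqref{fix}, and it satisfies \eqref{major} because
$[E\psi]\le2b$.

Finally let $\eta$ be real, and let $\varphi$ be given by Lemma \ref{lem:ell} with data
$\psi$ and $F=(B\nabla\eta,\nabla\eta\cdot V)$. Then \eqref{sys2} holds, and \eqref{fix} is
precisely \eqref{sys1}. Hence $\Phi(x,y)=\varphi(x,y-\eta(x))$ is harmonic, belongs to
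$C^1(\overline{\cD_\eta})$, equals $\psi$ on the boundary and has velocity field $U$. Since
$U\to0$ uniformly as $y\to-\infty$, $\Phi$ solves \eqref{Phi}. \qed

\section{Analyticity of the Stokes wave}\label{sec:Sto}

We deduce Theorem \ref{thm:Stokes} from the analytic version of the bifurcation theorem of
\cite{CR}, see \cite[Section 8.3]{BT}.

\begin{teo}[Crandall-Rabinowitz]\label{thm:CR}
Let $X,Y$ be real Banach spaces and let $\cF$ be an analytic map from a neighbourhood of
$(0,c_*)\in X\times\bR$ to $Y$, with $\cF(0,c)=0$ for all $c$. Suppose that the kernel of
$L:=\de_u\cF(0,c_*)$ is spanned by $u_*\neq0$, and that the range of $L$ is closed, has
codimension one and does not contain $\pa_c\de_u\cF(0,c_*)u_*$. Then near $(0,c_*)$ the zero
set of $\cF$ is the union of $\{u=0\}$ and of an analytic curve
$\e\mapsto(u_\e,c_\e)=(\e u_*+O(\e^2),\,c_*+O(\e))$.
\end{teo}

Take $X:=H^{\sigma,s}_{\mathtt{ev}_0}\times H^{\sigma,s}_{\mathtt{odd}}$ and
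$Y:=H^{\sigma,s-1}_{\mathtt{odd}}\times H^{\sigma,s-1}_{\mathtt{ev}_0}$. For
$u=(\eta,\psi)\in X$ with $\eta\in\cO$, let $\cF(u,c)$ be the pair of left hand sides in
\eqref{stokes}.

\begin{lem}
$\cF$ is an analytic map with values in $Y$.
\end{lem}

\begin{proof}
Let $(V,B)=\Psi(\eta)\psi$. At $y=0$ we have $\psi_x=V+B\eta_x$ and
$G(\eta)\psi=B-\eta_xV$, whence
$$
\cF(u,c)=\Big(c\eta_x+B-\eta_xV\,,\ \ c\psi_x-g\eta
-\tfrac12\,\mathrm{Re}\big[(V-\im B)^2(1+\im\eta_x)\big]\Big)\Big|_{y=0}\,.
$$
This is analytic with values in $H^{\sigma,s-1}\times H^{\sigma,s-1}$, by Proposition
\ref{prop:U} and because $H^{\sigma,s-1}$ is an algebra (Lemma \ref{lem:tame}). By Appendix
\ref{app:DN}, $\Phi$ is real and odd in $x$. So $V$ is even, $B$ is odd, and the two
components have the required parities. The function $W:=\pa_x\Phi-\im\pa_y\Phi$ is periodic
and holomorphic in $x+\im y$, and
$$
I(y):=\int_\bT(V-\im B)^2(x,y)\,(1+\im\eta_x)\,\de x
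$$
is the integral of $W^2$ along one period of the curve $x\mapsto x+\im(\eta(x)+y)$. By
Cauchy's theorem $I$ is constant for $y<0$. It is continuous up to $y=0$ and vanishes at
$-\infty$. Hence $I(0)=0$, and the second component of $\cF$ has zero average.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Stokes}]
Clearly $\cF(0,c)=0$. As $G(0)=|D|$, the operator $\de_u\cF(0,c)$ maps
$(\alpha\cos jx,\beta\sin jx)$, $j\ge1$, to $(\alpha'\sin jx,\beta'\cos jx)$, where
$$
\begin{bmatrix}\alpha'\\ \beta'\end{bmatrix}
=M_j(c)\begin{bmatrix}\alpha\\ \beta\end{bmatrix},\qquad
M_j(c):=\begin{bmatrix}-cj&j\\-g&cj\end{bmatrix}.
$$
Let $c_*:=\sqrt{g/k}$, so that $\det M_j(c_*)=gj(1-j/k)$. For $j\ne k$ the matrix
$M_j(c_*)$ is invertible, with inverse of size $O(1/j)$. Thus $L$ is an isomorphism between
the closed subspaces of $X$ and $Y$ spanned by these modes. The kernel of $M_k(c_*)$ is
spanned by $(\sqrt k,\sqrt g)$ and its range by $(1,c_*)$. Finally $\pa_cM_k$ maps
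$(\sqrt k,\sqrt g)$ to $k^{3/2}(-1,c_*)$, which is not a multiple of $(1,c_*)$. So Theorem
\ref{thm:CR} applies with $u_*=(\sqrt k\cos(kx),\sqrt g\sin(kx))$.
\end{proof}

\appendix

\section{Basic properties of the harmonic extension}\label{app:DN}

Let $\Phi$ be the real or imaginary part of the difference of two solutions of \eqref{Phi}.
It vanishes on $\pa\cD_\eta$ and is $o(|y|)$ as $y\to-\infty$, uniformly in $x$. Given
$\delta>0$, the inequality $|\Phi|\le\delta(\max\eta-y)$ thus holds on $\pa\cD_\eta$ and on
$\{y=-N\}$ for all large $N$. By the maximum principle it holds in $\cD_\eta$. Letting
$\delta\to0$ gives $\Phi=0$, which proves uniqueness.

Consequently the solution $\Phi$ of \eqref{Phi} is real if $\psi$ is real. It is odd in $x$
if $\eta$ is even and $\psi$ is odd, since then $-\Phi(-x,y)$ is also a solution.

\section{Proof of the tame Lemma \ref{lem:tame}}\label{app:tame}

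If $k=\ell_0+\dots+\ell_n$ with $\ell_j\in\bZ^d$, then
$\langle k\rangle\le(n+1)\max_j\langle\ell_j\rangle$, and so
$$
e^{\sigma|k|_1}\langle k\rangle^{s-1}\le
(n+1)^{s-1}\sum_{j=0}^n\langle\ell_j\rangle^{s-1}\prod_{i=0}^ne^{\sigma|\ell_i|_1}\,.
$$
Multiply by $m_{\ell_0}a_{\ell_1}\cdots a_{\ell_n}$ and sum over all such decompositions of
$k$. On the right we obtain $n+1$ convolutions, in each of which exactly one factor carries
the weight $\langle\cdot\rangle^{s-1}$. Apply Young's inequality
$\|p*q\|_{\ell^2}\le\|p\|_{\ell^1}\|q\|_{\ell^2}$, with that factor in $\ell^2$ and the
others in $\ell^1$. This gives \eqref{young}. The other two bounds follow by inserting
$\|\cdot\|_A\le c_{s-1}\|\cdot\|_H$ and $6\|a\|_A\le\frac12$ respectively, the case $n=0$
of \eqref{geom} being trivial. \qed

\section{Proof of the elliptic Lemma \ref{lem:ell}}\label{app:ell}

As in \cite[Section 3.1]{Ng} we use the factorization
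$\pa_y^2-|k|^2=(\pa_y+|k|)(\pa_y-|k|)$. For $k\in\bZ^d$ and $y\le0$ put
\begin{equation}\label{formulas}
\begin{aligned}
w_k(y)&:=\int_{-\infty}^ye^{|k|(z-y)}\big(\im k\cdot f_k-|k|h_k\big)(z)\,\de z\,,\\
\varphi_k(y)&:=e^{|k|y}\psi_k-\int_y^0e^{|k|(y-z)}(w_k+h_k)(z)\,\de z\,.
\end{aligned}
\end{equation}
Then $\varphi_k(0)=\psi_k$ and
\begin{equation}\label{ode}
w_k'=\im k\cdot f_k-|k|(w_k+h_k)\,,\qquad\varphi_k'=|k|\varphi_k+w_k+h_k\,.
\end{equation}
Hence $(\varphi_k'-h_k)'=|k|\varphi_k'+w_k'=|k|^2\varphi_k+\im k\cdot f_k$, which is the
$k$-th Fourier mode of the equation $\Delta_{x,y}\varphi=\dive_{x,y}F$.

Let $k\ne0$. Since $\int_0^\infty|k|e^{-|k|t}\,\de t=1$, formulas \eqref{formulas} and
\eqref{ode} give in turn
\begin{align*}
\sup|w_k|&\le[f]_k+[h]_k\,,\\
\sup|k\varphi_k|&\le b_k+[f]_k+2[h]_k\,,\\
\sup|\varphi_k'|&\le b_k+2[f]_k+4[h]_k\,.
\end{align*}
Moreover $w_k$, $k\varphi_k$ and $\varphi_k'$ vanish at $-\infty$, by dominated convergence
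in the variable $t=|y-z|$. All of this holds also for $k=0$, where $w_0=0$ and
$\varphi_0'=h_0$.

These bounds are summable in $k$. So $\sum_{k\ne0}\varphi_k(y)e^{\im k\cdot x}$ converges
uniformly together with its first derivatives. Thus
$\varphi:=\sum_k\varphi_k(y)e^{\im k\cdot x}$ is of class $C^1$, equals $\psi$ at $y=0$ and
solves the equation in the sense of distributions. The sum of the last two bounds is
\eqref{ell}, which also shows that $\nabla_{x,y}\varphi\in\cX$. \qed

\end{document}
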